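\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\title{Faithful tropicalization of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20 (primary), 14G22, 14H51 (secondary)}

\begin{document}

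\begin{abstract}
We determine, in every genus and in residue characteristic different from two, which tropical
curves arise as faithfully tropicalized skeleta of canonical curves. The only exceptions consist
of two points joined by strands, each of which is a segment or a symmetric piece of genus one. In
genus three this answers the question of Hahn, Markwig, Ren and Tyomkin on tropical quartics,
which they had settled for maximal tropical curves. We also show that the canonical system
faithfully tropicalizes all skeleta of all curves with a given minimal skeleton precisely when
none of these curves is hyperelliptic. Both results come from an exact criterion for a single
curve, in terms of double covers of a disc. A consequence is that the hyperelliptic obstruction
found in genus three disappears for maximal tropical curves of genus at least six.
\end{abstract}

\maketitle
\tableofcontents

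\section{Introduction}

The Berkovich analytification of a curve is the limit of its tropicalizations \cite{Pay}, and
each of its skeleta appears isometrically in one of them \cite{BPR16}. It is harder to know
whether this can be achieved with a prescribed linear system. Kawaguchi and Yamaki \cite{KY}
proved that on a curve of genus $g\geq 2$ any line bundle of degree at least $3g-1$ will do. The
canonical bundle lies below this range. By analogy with the classical theorem one expects it to
work except in hyperelliptic situations, and the problem is to say which these are.

On a metric graph, Haase, Musiker and Yu \cite{HMY} showed that the canonical divisor is very
ample unless the graph is hyperelliptic; see also \cite{Ami}. This does not decide the problem,
because most tropical canonical divisors do not come from differentials on a given curve, and
some come from no curve at all \cite{MUW}. Nor is it enough to use a basis of differentials:
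Brodsky, Joswig, Morrison and Sturmfels \cite{BJMS} found that many non-hyperelliptic tropical
curves of genus three are not skeleta of smooth tropical quartics in $\R^2$. Hahn, Markwig, Ren
and Tyomkin \cite{HMRT} therefore allowed any finite collection of differentials, so that the
quartic lies in a linearly embedded plane, and asked which tropical curves of genus three can be
tropicalized faithfully in this way. Call a tropical curve \emph{maximal} if all its vertices are
trivalent of genus zero, and \emph{realizably hyperelliptic} if it is the minimal skeleton of a
hyperelliptic curve. By treating each of the five maximal combinatorial types, they proved that a
maximal curve of genus three occurs if and only if it is not realizably hyperelliptic
\cite[Theorems 1.1 and 1.2]{HMRT}. They left the non-maximal curves open.

We answer the question for all tropical curves of all genera. Throughout, $K$ is an algebraically
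closed field, complete for a nontrivial non-archimedean valuation $\val=-\log|\cdot|$, with value
group $\Lambda$ and residue field $k$ of characteristic different from $2$. A \emph{tropical
curve} $\Gamma$ is a connected metric graph with edge lengths in $\Lambda$ and a genus $g(v)\geq0$
at each vertex, such that $2g(v)-2+\mathrm{valence}(v)>0$. Its genus is
$b_1(\Gamma)+\sum g(v)$. Let $\Sigma$ be a skeleton of a smooth projective curve $X$ over $K$. We
say that $\Sigma$ is \emph{canonically faithful} if there are nonzero regular differentials
$\omega_0,\dots,\omega_N$ on $X$ such that the piecewise linear map
\[
\big(-\log|\omega_1/\omega_0|,\ \dots,\ -\log|\omega_N/\omega_0|\big)\colon \Sigma\to\R^N
\]
is injective and its derivative on every segment of linearity is a primitive integer vector. It
is then an isometry onto its image for the lattice length. Adding differentials does no harm, so
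we may take them to span. For non-hyperelliptic $X$ we are then tropicalizing the canonical curve
inside a linear subspace $\PP^{g-1}\subset\PP^N$.

The exceptions turn out to be the following. A tropical curve $\Gamma$ is \emph{beaded} if it has
two distinct points $x,y$ of genus zero such that every component of
$\Gamma\smallsetminus\{x,y\}$ is attached once to $x$ and once to $y$, and is either an open
segment or a piece of genus one whose two attaching legs have equal length.

\begin{thmA}\label{thm:some}
Let $\Gamma$ be a tropical curve of genus $g\geq 3$.
\begin{enumerate}
\item If $\Gamma$ is not beaded, there is a non-hyperelliptic curve $X$ with minimal skeleton
$\Gamma$ all of whose skeleta are canonically faithful.
\item If $\Gamma$ is beaded, then on every curve with minimal skeleton $\Gamma$, every
tropicalization by regular differentials fails to be injective on $\Gamma$.
\end{enumerate}
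\end{thmA}

In genus three the exceptions are the curves with two vertices and four parallel edges, and those
made of two pieces of genus one joined by two edges of equal length (Corollary
\ref{cor:quartics}). The maximal ones are exactly those found in \cite{HMRT}. Their description
does not carry over to higher genus: there are realizably hyperelliptic maximal curves of genus
four that are not beaded, and no maximal curve of genus at least six is beaded. Realizable
hyperellipticity instead governs what happens for \emph{all} curves with a given skeleton.

\begin{thmA}\label{thm:all}
A tropical curve $\Gamma$ of genus $g\geq3$ is not realizably hyperelliptic if and only if every
skeleton of every curve with minimal skeleton $\Gamma$ is canonically faithful.
\end{thmA}

Both theorems rest on a criterion for a single curve. A \emph{double disc} is a connected
analytic curve with a finite morphism of degree two to the open unit disc. Two distinct points
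$x,y\in X^{\an}$ of type $2$ and genus zero form a \emph{binary pair} if every component of
$X^{\an}\smallsetminus\{x,y\}$ is an open disc, or a double disc with one end at $x$ and one at
$y$. An open segment in an edge of a skeleton is \emph{folded} if, at each of its type $2$ points
$x$, the two directions along the segment lead into two different components of
$X^{\an}\smallsetminus\{x\}$, both of which are double discs.

\begin{thmA}\label{thm:criterion}
Let $X$ be a smooth projective curve of genus $g\geq 2$. A skeleton of $X$ is canonically
faithful if and only if it contains no binary pair and no folded segment.
\end{thmA}

The proof tropicalizes the whole space of differentials at once. Along an edge this space is a
linear space of Laurent series, and its Pl\"ucker coordinates produce finitely many bases that
compute the absolute values of all differentials. In particular no dimension is lost on reducing
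at a point of type $2$, so the residue curve maps nondegenerately to $\PP^{g-1}$ and has degree at
least $g-1$ there. If two points are not separated, their residue curves map to the same
projective space and together use up the available degree $2g-2$. Both must then be rational
normal curves, as in the canonical model of a binary curve \cite{Cap10}, and this forces the rest
of $X^{\an}$ to consist of discs and double discs. A symmetric piece of genus at most one is
always a double disc. For a sufficiently general curve with a given skeleton, a piece of larger
genus never is.

\begin{remark*}
Several ingredients are known. Tropicalizing a linear space by its Pl\"ucker coordinates goes back
to \cite{DW,SS}. That reduction at a type $2$ point preserves the dimension of a linear series is
in \cite{AB}, and bases with distinct slopes along an edge are a standard tool for tropical linear
series \cite{JP}. We prove the uniform version that we need. In \cite{HMRT} faithfulness asks only
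for injectivity; by part (2), Theorem \ref{thm:some} gives the same answer for that notion. Unlike
\cite{HMRT}, we do not produce explicit equations.
\end{remark*}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the analytic facts we use and describes the ends of a double
disc. In \S\ref{sec:trop} we reduce faithfulness to two conditions on the space of differentials,
and in \S\ref{sec:pairs} we interpret them geometrically and prove Theorem \ref{thm:criterion}.
Theorem \ref{thm:all} is deduced in \S\ref{sec:hyper} and Theorem \ref{thm:some} in
\S\ref{sec:beads}. Quartics and maximal curves are discussed in \S\ref{sec:examples}.

\section{Analytic preliminaries: skeleta, ends, and double discs}\label{sec:prelim}

\emph{All algebraic curves are smooth, projective and connected. An open disc is an analytic space
isomorphic to $\D=\{|t|<1\}$.}

\subsection{Skeleta}\label{sec:skeleta}
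A point $x\in X^{\an}$ of type $2$ has a residue curve $C_x$ over $k$, of genus $g(x)$, and the
tangent directions at $x$ correspond to the points of $C_x(k)$. A nonzero rational function $f$
can be scaled so that $|f(x)|=1$, and we write $\tilde f_x\in k(C_x)$ for the resulting reduction.
A \emph{semistable vertex set} is a finite set of type $2$ points whose complement is a disjoint
union of open discs and finitely many open annuli. Its \emph{skeleton} is the union of the
vertices and the central segments of these annuli. We use the following facts from
\cite[\S\S2--5]{BPR13}.

\begin{enumerate}
\item[(S1)] Every finite set of type $2$ points lies in a semistable vertex set. A skeleton is a
connected metric graph of the same genus as $X$, and its complement is a disjoint union of open
discs. Its type $2$ points are those whose distance from the vertices lies in $\Lambda$.
\item[(S2)] A curve of positive genus has a smallest skeleton, the \emph{minimal skeleton}. It
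meets no open subset of $X^{\an}$ that is an open disc. In genus at least two it is a tropical
curve.
\item[(S3)] A unit on an open annulus with coordinate $t$ has the form $ct^m(1+h)$ with
$c\in K^\times$, $m\in\Z$ and $|h|<1$. If $m\neq 0$, it is a finite map of degree $|m|$ onto an
annulus.
\item[(S4)] Let $f\in K(X)^\times$ and $F=-\log|f|$. Adjoin to a large enough skeleton the rays
towards the zeros and poles of $f$. Then $F$ factors through the retraction to this graph and is
linear on its edges and rays. The outgoing slopes at each point sum to zero. The slope at $x$ in
the direction $P\in C_x(k)$ is $\ord_P\tilde f_x$, and the slope along the ray towards $p\in X(K)$
is $\ord_pf$.
\end{enumerate}

We shall build new curves by gluing analytic curves along annuli at their ends, always so that the
two pieces leave the common annulus on opposite sides. The result is Hausdorff, and it is compact
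when no end is left over. A compact connected smooth analytic curve without boundary is the
analytification of a projective curve \cite{FM}.

\subsection{Ends}
Let $Z\subset X^{\an}$ be a nonempty finite set of type $2$ points and $U$ a component of its
complement. The \emph{ends} of $U$ are the directions $(z,P)$, with $z\in Z$ and $P\in C_z(k)$,
that lead into $U$. By (S1) there are finitely many, and all but finitely many components are open
discs.

\begin{lemma}\label{lem:ends}
Let $f\in K(X)^\times$.
\begin{enumerate}
\item The number of zeros minus the number of poles of $f$ in $U$ is $\sum\ord_P\tilde f_z$, summed
over the ends $(z,P)$ of $U$.
\item If $f$ has no pole in $U$ and $|f|=1$ on $Z$, then either $|f|<1$ on all of $U$ or $|f|=1$ on
all of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a graph as in (S4) that meets $U$ and has $Z$ among its vertices. Its intersection $T$ with
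$U$ is connected and contains an initial segment of each end. Adding the outgoing slopes of $F$ at
all vertices in $T$ gives (1). In (2), $F$ tends to $0$ at the ends and does not decrease along
rays. If it is not everywhere positive on $T$, it therefore attains its infimum on $T$. Since
outgoing slopes sum to zero, the set where it does so is open and closed, and $F$ is identically
$0$.
\end{proof}

An initial segment of each end is the central segment of an annulus $\{r<|t|<1\}$ on which
$|t|\to1$ as one approaches $z$. We call $t$ an \emph{end coordinate}, and we increase $r$ whenever
convenient. By (S3), the other end coordinates are the functions $t'=ct(1+h)$ with $|c|=1$ and
$|h|<1$. For these, $dt'/t'=(1+h')\,dt/t$ with $|h'|<1$.

A nonzero regular differential $\omega$ on $X$ has finitely many zeros. Near the end it can thus
be written
\begin{equation}\label{eq:expansion}
\omega=\sum_{j\in\Z}a_jt^j\,\frac{dt}{t}=a_nt^n(1+h)\,\frac{dt}t,\qquad |h|<1.
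\end{equation}
We call $n$ the \emph{exponent} and $|a_n|$ the \emph{size} of $\omega$ at the end. Neither depends
on $t$. Letting $|t|\to1$ shows that $|a_j|\leq|a_n|$ for all $j$.

\subsection{Double discs}
Suppose that the component $U$ is a double disc, with $f\colon U\to\D$ finite of degree two. Since
$2$ is invertible, $f$ is the quotient by an involution $\sigma$ of $U$, and the fibers of $f$ are
the orbits of $\sigma$.

\begin{lemma}\label{lem:double}
\leavevmode
\begin{enumerate}
\item Either $U$ has two ends, which $\sigma$ exchanges and at both of which $f$ is an end
coordinate, or $U$ has one end, at which $f=w^2$ for an end coordinate $w$.
\item Let $v\in U$ be of type $2$. If $\sigma v\neq v$ then $g(v)=0$. If $\sigma v=v$ then $\sigma$
induces a nontrivial involution of $C_v$ with rational quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ is proper and has finitely many zeros. So $|f|\to1$ at each end, and there
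$f=ct^m(1+h)$ with $|c|=1$ and $m\geq1$. The complement in $U$ of the end annuli is compact, so
for $r$ near $1$ the set $\{|f|>r\}$ lies in these annuli. By (S3) the integers $m$ add up to $2$.
If $m=2$, then $1+h$ has a square root because $|2|=1$. This proves (1).

If $\sigma v\neq v$, the completed residue fields at $v$ and $f(v)$ agree, so $C_v$ is rational.
Otherwise the first is obtained from the second by adjoining the square root of a non-square $a$,
which we may scale so that $|a|=1$. By Hensel's lemma the reduction of $a$ is a non-square. Thus
$k(C_v)$ is a quadratic extension of a rational function field, on which $\sigma$ acts
nontrivially.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\omega\neq0$ be a regular differential on $X$, with exponent $n$ at an end of $U$.
\begin{enumerate}
\item If $U$ is an open disc, then $n>0$.
\item If $U$ is a double disc with one end, then $n$ is positive or odd.
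\item If $U$ is a double disc with two ends and $n\leq0$, then the size of $\omega$ at the other
end is at least its size at this one.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular differential on $\D$ has the form $\sum_{j>0}c_jt^j\,dt/t$, which gives (1). On a double
disc, $\omega+\sigma^*\omega$ is the pullback of a regular differential on $\D$, the trace of
$\omega$. In case (2), write $\omega=\sum a_jw^j\,dw/w$ with $f=w^2$. The trace is
$\sum a_{2j}t^j\,dt/t$, so $a_{2j}=0$ for $j\leq0$. In case (3), use $f$ as the coordinate at both
ends, with coefficients $a_j$ at this end and $b_j$ at the other. The trace is
$\sum(a_j+b_j)t^j\,dt/t$, so $b_n=-a_n$. The size at the other end is at least $|b_n|$.
\end{proof}

\section{Tropicalizing the space of differentials}\label{sec:trop}

From now on $X$ has genus $g\geq2$ and $V=H^0(X,\Omega^1_X)$. Fix a nonzero $\omega_0\in V$. For
$\omega\in V$, put $F_\omega=-\log|\omega/\omega_0|$, with $F_0=\infty$. Two points $x,y$ of a
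skeleton are \emph{unseparated} if $F_\omega(x)=F_\omega(y)$ for all $\omega\in V$. A basis
$(\eta_i)$ of $V$ is \emph{orthogonal at $x$} if
\begin{equation}\label{eq:orth}
F_{\sum c_i\eta_i}(x)=\min_i\big(\val c_i+F_{\eta_i}(x)\big)\qquad\text{for all }c_i\in K.
\end{equation}

\subsection{The valuated matroid of an edge}
Let $e$ be an edge of a skeleton, of length $\ell$, and let $t$ be a coordinate on its annulus for
which $\rho=-\log|t|$ ranges over $(0,\ell)$. We parameterize the closure of $e$ by $[0,\ell]$.

\begin{lemma}\label{lem:bases}
The interval $[0,\ell]$ is a finite union of closed intervals $J$ of positive length, each of which
carries a set $I\subset\Z$ of cardinality $g$ and a basis $(\eta_i)_{i\in I}$ of $V$ such that
\begin{enumerate}
\item the basis is orthogonal at every point of $J$, and
\item $\eta_i=t^i(1+h_i)\,dt/t$ with $|h_i|<1$ on the annulus over the interior of $J$.
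\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\omega=\sum a_n(\omega)t^n\,dt/t$, and set
$G_\omega(\rho)=\min_n(\val a_n(\omega)+n\rho)$, so that $F_\omega=G_\omega-G_{\omega_0}$. By (S3)
the slopes of $F_\omega$ are at most $2g-2$ in absolute value, since $\omega/\omega_0$ has degree
at most $2g-2$. The function $G_{\omega_0}$ has finitely many slopes, since $\omega_0$ has finitely
many zeros. So there is a constant $M$ that bounds the slopes of every $G_\omega$ with
$\omega\neq0$.

The expansion embeds $V$ in $K^\Z$. Let $p_I$, for $I\subset\Z$ of cardinality $g$, be the
Pl\"ucker coordinates of the image. Fix $\rho\in(0,\ell)$. The Laurent series converge, so
\[
\val p_I+\rho\sum_{i\in I}i
\]
lies below any given bound for only finitely many $I$. Say that $I$ is \emph{optimal} at $\rho$ if
it minimizes this quantity. Then $p_I\neq0$, so there is a basis $(\eta_i)_{i\in I}$, depending
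only on $I$, with $a_j(\eta_i)=\delta_{ij}$ for $j\in I$. For $n\notin I$, Cramer's rule gives
$a_n(\eta_i)=\pm p_{(I\smallsetminus i)\cup n}/p_I$, and optimality gives
$\val a_n(\eta_i)+n\rho\geq i\rho$. Hence $G_{\eta_i}(\rho)=i\rho$. As
$a_i(\sum c_j\eta_j)=c_i$, it follows that
\[
G_{\sum c_i\eta_i}(\rho)=\min_{i}(\val c_i+i\rho),
\]
which is orthogonality at $\rho$.

The exponent $i$ attains the minimum defining $G_{\eta_i}(\rho)$, so it lies between the two
slopes of $G_{\eta_i}$ at $\rho$. Thus $I\subset[-M,M]$, and only finitely many sets are ever
optimal. Each is optimal on an interval. The closures of those intervals that have positive length
cover $[0,\ell]$, and \eqref{eq:orth} extends to them by continuity. In the interior of such an
interval $G_{\eta_i}$ is linear of slope $i$, so no other exponent attains the minimum. This is
(2).
\end{proof}

We call the sets $I$ in the lemma the \emph{exponent sets} of the edge.

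\subsection{Two conditions for faithfulness}

\begin{proposition}\label{prop:two}
Suppose that a skeleton $\Sigma$ contains no two distinct unseparated points of type $2$, and that
no exponent set of an edge of $\Sigma$ lies in one residue class modulo an integer $m\geq2$. Then
$\Sigma$ is canonically faithful.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is not a point. Let $\Phi\colon\Sigma\to\R^N$ be defined by $\omega_0$
and all the bases of Lemma \ref{lem:bases}, for all edges. On a segment of linearity inside an
interval $J$, every $i-j$ with $i,j\in I$ is a difference of two entries of the derivative of
$\Phi$. So the derivative is primitive.

Suppose that $\Phi(x)=\Phi(y)$ with $x\neq y$. On a product of two closed segments of linearity,
this equation defines a polytope given by linear conditions with integer coefficients and constant
terms in $\Lambda$. As $\Lambda$ is divisible, the points with coordinates in $\Lambda$ are dense
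in that polytope. So we may take $x$ and $y$ to be of type $2$. One of our bases $(\eta_i)$ is
orthogonal at $x$, and for $\omega=\sum c_i\eta_i$ we get
\[
F_\omega(y)\geq\min_i\big(\val c_i+F_{\eta_i}(y)\big)
=\min_i\big(\val c_i+F_{\eta_i}(x)\big)=F_\omega(x).
\]
The reverse inequality follows by symmetry. Thus $x$ and $y$ are unseparated, a contradiction.
\end{proof}

\section{Binary pairs and folded segments}\label{sec:pairs}

Here we show that each of the two conditions in Proposition \ref{prop:two} can fail only in the
equality case of a degree inequality, and we describe that case.

\subsection{A degree count}
For a point $z$ of type $2$, let
\[
\widetilde V_z=\{\omega\in V: F_\omega(z)\geq0\}\big/\{\omega\in V:F_\omega(z)>0\}.
\]
Apply Lemma \ref{lem:bases} to an edge at $z$, and scale the orthogonal basis so that
$F_{\eta_i}(z)=0$. This shows that $\dim_k\widetilde V_z=g$. Reducing $\omega/\omega_0$ embeds
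$\widetilde V_z$ in $k(C_z)$, so we obtain a nondegenerate morphism
\[
\varphi_z\colon C_z\to\PP(\widetilde V_z^\vee)\cong\PP^{g-1}_k .
\]
Put $d_z=\deg\varphi_z^*\mathcal O(1)$. A line bundle of degree $d>0$ has at most $d+1$ independent
sections, with equality only on a rational curve. Hence $d_z\geq g-1$, and if equality holds then
$g(z)=0$ and $\varphi_z$ embeds $C_z$ as a rational normal curve.

Let $Z$ be a nonempty finite set of pairwise unseparated points of type $2$. Then
$\widetilde V_z$ is the same for all $z\in Z$, so the maps $\varphi_z$ have a common target. For a
component $U$ of $X^{\an}\smallsetminus Z$ and a hyperplane $H$ in this target, let $n_U(H)$ be the
sum, over the ends $(z,P)$ of $U$, of the multiplicity of $P$ in $\varphi_z^*H$.

\begin{proposition}\label{prop:count}
We have $\sum_{z\in Z}d_z\leq2g-2$. If equality holds, then for every component $U$:
\begin{enumerate}
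\item the point $Q=\varphi_z(P)$ is the same for all ends $(z,P)$ of $U$;
\item for each hyperplane $H$ through $Q$ there is a finite morphism $U\to\D$ of degree $n_U(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $\omega$ \emph{normalized} if $F_\omega=0$ on $Z$. It then defines a hyperplane $H_\omega$,
and every hyperplane arises in this way. If $\omega$ and $\omega'$ are normalized, the reduction of
$\omega/\omega'$ at $z$ has divisor $\varphi_z^*H_\omega-\varphi_z^*H_{\omega'}$. By Lemma
\ref{lem:ends}(1), the integer
\[
b_U=\#\{\text{zeros of $\omega$ in $U$, with multiplicity}\}-n_U(H_\omega)
\]
does not depend on the normalized differential $\omega$. Choose a normalized $\omega'$ such that
$H_{\omega'}$ misses the images of the finitely many ends of $U$. Then $b_U$ is the number of zeros
of $\omega'$ in $U$, so $b_U\geq0$. Summing over all $U$ for one fixed $\omega$ gives
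\[
2g-2=\sum_{z\in Z}d_z+\sum_Ub_U,
\]
which proves the inequality.

Assume equality. Then $b_U=0$, so $\omega'$ has no zero in $U$. Let $H_\omega$ contain the image of
some end of $U$, and put $f=\omega/\omega'$. This function has no pole in $U$, has absolute value
$1$ on $Z$, and satisfies $|f|<1$ near that end. By Lemma \ref{lem:ends}(2), $|f|<1$ on all of $U$.
So the reduction of $f$ vanishes at every end, and $H_\omega$ contains the image of every end. This
proves (1).

Since $|f|=1$ on the boundary of $U$, the set $U$ is a connected component of $f^{-1}(\D)$. Hence
$f\colon U\to\D$ is finite. Its degree is the number of zeros of $\omega$ in $U$, which is
$n_U(H_\omega)$.
\end{proof}

\subsection{Unseparated points}

\begin{theorem}\label{thm:pairs}
Two distinct points $x,y$ of type $2$ are unseparated if and only if they form a binary pair.
\end{theorem}

\begin{proof}
Suppose they are unseparated, and apply Proposition \ref{prop:count} to $Z=\{x,y\}$. Since
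$d_x,d_y\geq g-1$, equality holds throughout. So both points have genus zero, and $\varphi_x$ and
$\varphi_y$ are embeddings. By part (1) of the proposition, a component $U$ has at most one end at
$x$ and at most one at $y$. A general hyperplane through $Q$ is transverse to the rational normal
curves at $Q$, so by part (2) there is a finite morphism $U\to\D$ whose degree is the number of
ends of $U$. Thus $x,y$ is a binary pair.

Conversely, let $x,y$ be a binary pair and let $\omega\in V$ be nonzero. Choose a rational function
$u$ with $|u(x)|=1$ whose reduction $\tilde u$ generates $k(C_x)$, and write $\omega=h\,du$. In
each direction $P$ at $x$, either $1/u$ or some $u-a$ with $|a|\leq1$ is an end coordinate.
Computing \eqref{eq:expansion} in these coordinates, we see that the size of $\omega$ at $(x,P)$ is
$|h(x)|$ and its exponent is $1+\ord_P(\tilde h_x\,d\tilde u)$. In particular the size does not
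depend on $P$; we denote it by $\|\omega\|_x$, and define $\|\omega\|_y$ likewise.

A nonzero rational differential on $\PP^1_k$ has a pole, so $\omega$ has exponent at most $0$ in
some direction at $x$. By Lemma \ref{lem:trace}(1), the component in this direction is not a disc.
It is therefore a double disc with its other end at $y$, and Lemma \ref{lem:trace}(3) gives
$\|\omega\|_y\geq\|\omega\|_x$. By symmetry the two are equal. Finally,
\[
|(\omega/\omega_0)(x)|=\|\omega\|_x/\|\omega_0\|_x=\|\omega\|_y/\|\omega_0\|_y
=|(\omega/\omega_0)(y)|.\qedhere
\]
\end{proof}

\subsection{Imprimitive slopes}

\begin{proposition}\label{prop:fold}
\leavevmode
\begin{enumerate}
\item If the exponent set $I$ of an interval $J$ lies in one residue class modulo some $m\geq2$,
then the interior of $J$ is folded.
\item A skeleton that contains a folded segment is not canonically faithful.
\end{enumerate}
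\end{proposition}

\begin{proof}
(1) Let $x$ be a type $2$ point in the interior of $J$, and rescale $t$ so that $|t(x)|=1$. Then
$C_x=\PP^1$ with coordinate $\tilde t$, and the directions along the edge are $0$ and $\infty$. By
Lemma \ref{lem:bases}(2), $\varphi_x$ is given by the monomials $\tilde t^{\,i}$ for $i\in I$.
Hence
\[
d_x=\max I-\min I\geq m(g-1).
\]
Proposition \ref{prop:count} for $Z=\{x\}$ now forces $d_x=2g-2$, and $I$ is an arithmetic
progression with difference $2$. So $\varphi_x$ is the map $\tilde t\mapsto\tilde t^{\,2}$ followed
by an embedding. The points $0$ and $\infty$ have different images, so they are ends of different
components. All other directions at $x$ lead into discs inside the annulus, so each of these two
components has only one end. A general hyperplane $H$ through the image of that end has
$n_U(H)=2$. Both components are therefore double discs.

(2) Given finitely many nonzero differentials, choose a type $2$ point $x$ of the folded segment
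and an annulus around it on which none of them vanishes. Take a coordinate $t$ there with
$|t(x)|=1$, and write one of the differentials as $at^n(1+h)\,dt/t$. Both $t$ and $1/t$ are end
coordinates at $x$, so the exponents in the two directions along the segment are $n$ and $-n$. By
Lemma \ref{lem:trace}(2) each of them is positive or odd, so $n$ is odd. Thus every ratio of the
given differentials has even slope at $x$, and the derivative of the tropicalization is not
primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A binary pair or a folded segment prevents faithfulness, by Theorem \ref{thm:pairs} and
Proposition \ref{prop:fold}(2). If there is neither, then Theorem \ref{thm:pairs} and Proposition
\ref{prop:fold}(1) show that the hypotheses of Proposition \ref{prop:two} hold.
\end{proof}

\section{Hyperelliptic skeleta}\label{sec:hyper}

A curve with a binary pair need not be hyperelliptic, because the attaching points of the double
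discs on $C_x$ and on $C_y$ need not correspond under an isomorphism. They can be made to
correspond without changing the skeleton.

\subsection{Reassembling the double discs}

\begin{proposition}\label{prop:reassemble}
If a skeleton of $X$ contains a binary pair or a folded segment, then the minimal skeleton of $X$
is realizably hyperelliptic.
\end{proposition}

\begin{proof}
First let $Z=\{x,y\}$ be a binary pair, and let $f_i\colon U_i\to\D$, for $1\leq i\leq m$, be the
components of its complement that have two ends. We have $m\geq 1$ because $X^{\an}$ is connected.
Choose $a_i\in K$ with $|a_i|\leq1$ and distinct reductions, and $r<1$ in $|K^\times|$ close to
$1$. Let $Y$ be the complement in $(\PP^1)^{\an}$ of the closed discs $\{|t-a_i|\leq r\}$. Take two
copies of $Y$. Using Lemma \ref{lem:double}(1) and the identification $f_i=t-a_i$, glue the end of
$U_i$ at $x$ to the first copy and its end at $y$ to the second. This gives a projective curve
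$X'$, on which the functions $t$ and $a_i+f_i$ glue to a morphism $X'\to\PP^1$ of degree two. Let
$Z'$ consist of the Gauss points of the two copies of $Y$.

Next let $Z=\{x\}$, with $x$ a type $2$ point of a folded segment, and let $f_i\colon U_i\to\D$,
for $i=1,2$, be the two double discs. Write $f_i=w_i^2$ at their ends. Glue them to the annulus
$\{r<|w|<1/r\}$ by $w_1=w$ and $w_2=1/w$. On the resulting curve $X'$ the functions $w^2$, $f_1$
and $1/f_2$ glue to a morphism $X'\to\PP^1$ of degree two. Let $Z'$ consist of the Gauss point of
the annulus.

In both cases the points of $Z$ and $Z'$ have genus zero, and their complements consist of the same
pieces $U_i$, attached in the same way, together with open discs. Choose a semistable vertex set of
$X$ that contains $Z$ and lies in $Z\cup\bigcup U_i$. Replacing $Z$ by $Z'$ gives a semistable
vertex set of $X'$ with an isomorphic skeleton. So the hyperelliptic curve $X'$ has the same
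minimal skeleton as $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\Gamma$ is not realizably hyperelliptic, combine Theorem \ref{thm:criterion} with Proposition
\ref{prop:reassemble}. Conversely, on a hyperelliptic curve every ratio of regular differentials is
invariant under the hyperelliptic involution. A skeleton containing two distinct conjugate points
of type $2$ is therefore not canonically faithful.
\end{proof}

\section{Beaded curves}\label{sec:beads}

In this section $\Gamma$ is a tropical curve of genus $g\geq3$. Its vertices are its points of
positive genus or of valence at least three.

\subsection{Beads are double discs}\label{sec:shapes}
Let $T$ be a component of $\Gamma\smallsetminus\{x,y\}$ that is attached once to $x$ and once to
$y$. If $T$ has genus zero it is an open segment, since $\Gamma$ has no leaf of genus zero. If $T$
has genus one, it has two \emph{legs}, which run from $x$ and from $y$ to the first vertex of $T$,
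and a \emph{core}, which is its unique cycle or point of genus one. The absence of leaves of genus
zero allows five shapes. The legs may end
\begin{enumerate}
\item at two different points of a cycle;
\item at the same point of a cycle;
\item at a vertex of genus one;
\item at a common vertex that is joined by an edge to a cycle; or
\item at a common vertex that is joined by an edge to a vertex of genus one.
\end{enumerate}
In each case, if the legs have equal length, the two ends of $T$ are equally far from the core.

If $\Gamma$ is beaded with $m$ strands, $b$ of which have genus one, then $x$ and $y$ have valence
$m$ and
\begin{equation}\label{eq:genus}
g=m-1+b,\qquad b\leq m.
\end{equation}
For $m\geq3$ the points $x$ and $y$ are vertices. Otherwise $m=b=2$, they lie on two edges of equal
length, and we may move them to the midpoints. So we may assume that they are of type $2$ on any
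curve with minimal skeleton $\Gamma$.

\begin{proposition}\label{prop:beads}
If $\Gamma$ is beaded, then $x,y$ is a binary pair on every curve $X$ with minimal skeleton
$\Gamma$.
\end{proposition}

\begin{proof}
A component $U$ of $X^{\an}\smallsetminus\{x,y\}$ that is not a disc retracts onto a strand $T$, so
it has one end at $x$ and one at $y$. If $T$ is a segment then $U$ is an annulus
$\{|\pi|<|t|<1\}$, and $t+\pi/t$ makes it a double disc.

Let $T$ have genus one. At each end of $U$, glue the disc $\{|t|>r\}\subset(\PP^1)^{\an}$ along the
end annulus $\{r<|t|<1\}$. We obtain a curve $E$ of genus one with
$E^{\an}=U\sqcup B_1\sqcup B_2$, where $B_1$ and $B_2$ are closed discs. The minimal skeleton of
$E$ is the core of $T$, and the boundary points $\xi_1,\xi_2$ of $B_1,B_2$ are equally far from it.

Choose $p_i\in B_i(K)$, and let $\sigma$ be the involution $p\mapsto p_1+p_2-p$ of $E$. It preserves
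the core and the metric, and it exchanges the rays from the core to $p_1$ and to $p_2$. So it
exchanges $\xi_1$ and $\xi_2$. It therefore preserves $U$, which is the component of
$E^{\an}\smallsetminus\{\xi_1,\xi_2\}$ containing the core. The quotient map $q\colon E\to\PP^1$ is
open and closed on analytic spaces, so $q(U)$ is a component of
$(\PP^1)^{\an}\smallsetminus\{q(\xi_1)\}$. This is an open disc, and its preimage is $U$.
\end{proof}

\subsection{General curves with a given skeleton}
Let $X$ have minimal skeleton $\Gamma$. At each vertex $v$, mark the points of $C_v$ given by the
directions along $\Gamma$. We call $X$ \emph{general} if the following hold.
\begin{enumerate}
\item[(G1)] If a nontrivial involution of $C_v$ with rational quotient permutes the marked points,
exchanging $s$ pairs and fixing $\kappa$ of them, then $g(v)+s+\kappa\leq2$.
\item[(G2)] For distinct vertices $v,w$ of genus zero and valence at least four, no isomorphism
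$C_v\to C_w$ matches the sets of marked points.
\item[(G3)] For distinct edges $e,e'$, no isomorphism $W\to W'$ between open neighborhoods of their
closures in $X^{\an}$ carries $e$ to $e'$ and $\Gamma\cap W$ to $\Gamma\cap W'$.
\end{enumerate}
The third condition cannot be read from the marked curves. It also involves the leading
coefficients of the smoothing parameters of the nodes.

\begin{lemma}\label{lem:general}
There is a general curve with minimal skeleton $\Gamma$.
\end{lemma}

\begin{proof}
A marked curve of genus $h$ with an involution as in (G1) is determined, up to finitely many
choices, by $2h+2$ branch points and $s$ further points of $\PP^1$. Stability excludes $h=s=0$, so
such curves depend on at most $2h-1+s$ parameters. The moduli space has dimension
$3h-3+2s+\kappa$, which is larger when $h+s+\kappa>2$. We can therefore choose marked curves
satisfying (G1). We can satisfy (G2) as well, since rational curves with at least four marked
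points have moduli. By \cite[Theorem 3.24]{ABBR1}, any such collection of marked curves on a metric
graph with edge lengths in $\Lambda$ comes from a curve $X$ over $K$.

To arrange (G3) we attach an invariant to each edge. Fix $\pi_\ell\in K$ of valuation $\ell$ for
each length $\ell$. Let $e$ have length $\ell$ and ends $(v,P)$ and $(w,Q)$, where $v=w$ is
allowed. Identify its annulus with $\{|\pi_\ell|<|t|<1\}$, so that $t$ and $\pi_\ell/t$ are end
coordinates at these two ends. Let $a$ and $b$ be analytic functions near $v$ and $w$, of absolute
value $1$ there, whose reductions have simple zeros at $P$ and $Q$. Near the respective ends,
\[
a=\alpha\,t\,(1+h),\qquad b=\beta\,(\pi_\ell/t)(1+h'),
\]
with $|\alpha|=|\beta|=1$ and $|h|,|h'|<1$. The reduction of $\alpha\beta$ depends only on the
cotangent vectors $d\tilde a|_P$ and $d\tilde b|_Q$, and it is bilinear in them. Replacing $t$ by
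$ct(1+h'')$ divides the reduction of $\alpha$ by $\tilde c$ and multiplies that of $\beta$ by
$\tilde c$. We have thus defined a nonzero element
\[
\theta_e\in L_e:=T_PC_v\otimes T_QC_w,
\]
independent of $t$ and of the order of the two ends. An isomorphism as in (G3) induces isomorphisms
of the marked curves at the endpoints, and the resulting map $L_e\to L_{e'}$ sends $\theta_e$ to
$\theta_{e'}$. The marked curves are stable, so only finitely many maps $L_e\to L_{e'}$ can arise
from isomorphisms between them.

We can multiply $\theta_e$ by any element of $k^\times$. Remove from $X^{\an}$ a closed subannulus
in the middle of $e$. Glue in a new copy of the whole annulus, with coordinate $t'$, by $t'=t$ on
the side of $(v,P)$ and $t'=\lambda t$ on the side of $(w,Q)$, where $|\lambda|=1$. This multiplies
$\theta_e$ by $\tilde\lambda$, and it leaves unchanged the skeleton, the marked curves and the
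invariants of the other edges. Adjusting the edges one at a time, we need to avoid only finitely
many values at each step. As $k$ is infinite, (G3) can be achieved.
\end{proof}

\subsection{Double discs in a general curve}

\begin{lemma}\label{lem:small}
Let $X$ be general, let $Z$ be a nonempty finite set of type $2$ points, and let $U$ be a component
of $X^{\an}\smallsetminus Z$ that is a double disc. Then $U$ does not contain $\Gamma$. If
$Z\subset\Gamma$ and $U$ meets $\Gamma$, then $\Gamma\cap U$ has genus at most one.
\end{lemma}

\begin{proof}
Assume that $\Gamma\subset U$ or $Z\subset\Gamma$, and put $T=\Gamma\cap U$. This graph is
connected. It has no legs in the first case, and one leg for each end of $U$ in the second. We show
that its genus is at most two if it has no legs, and at most one otherwise. Since $g\geq3$, this
proves both claims.

The involution $\sigma$ of $U$ preserves $T$. In the first case this is because $\Gamma$ is the
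smallest connected subgraph containing all cycles and all points of positive genus. In the second,
$U\smallsetminus\Gamma$ is a union of open discs, whose images under $\sigma$ miss $\Gamma$ by
(S2). We may assume that $T$ contains a vertex. Call an edge \emph{inner} if its closure lies in
$T$. By (G3), $\sigma$ maps each inner edge to itself. By Lemma \ref{lem:double}(1), it exchanges
the legs if there are two.

Suppose that $\sigma$ moves a vertex $v$. Then $v$ has genus zero by Lemma \ref{lem:double}(2), and
is trivalent by (G2). Every inner edge at $v$ or $\sigma v$ joins these two vertices, so $T$ has no
other vertex. A single leg would be attached to a fixed vertex, so there are no legs or two. In the
first case $v$ and $\sigma v$ are joined by three edges and the genus is two. In the second they
are joined by two edges and the genus is one.

Suppose instead that $\sigma$ fixes all vertices of $T$. At a vertex $v$, let it exchange $s_v$
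pairs of directions along $\Gamma$ and fix $\kappa_v$. By Lemma \ref{lem:double}(2) and (G1),
\begin{equation}\label{eq:budget}
g(v)+s_v\leq2-\kappa_v .
\end{equation}
If $\kappa_v=2$ then $v$ would have genus zero and valence two, so $\kappa_v\leq1$. It follows that
$\sigma$ reverses every loop. An edge joining distinct vertices gives a fixed direction at each of
them, so $T$ has one vertex, or two vertices joined by one edge. An exchanged pair of directions
comes from a loop or from the pair of legs. The genus of $T$ is therefore $\sum_v(g(v)+s_v)$, less
one if there are two legs. By \eqref{eq:budget} this sum is at most two. If there is a single leg,
it is the only fixed direction at its vertex, so there is no second vertex and the sum is at most
one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:some}]
Part (2) follows from Proposition \ref{prop:beads} and Theorem \ref{thm:pairs}.

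For part (1), let $X$ be general. Suppose first that $x$ is a type $2$ point of a folded segment.
Every component of $X^{\an}\smallsetminus\{x\}$ is a disc or one of two double discs. If
$x\notin\Gamma$, then $\Gamma$ lies in one of the double discs by (S2), contrary to Lemma
\ref{lem:small}. If $x\in\Gamma$, it separates $\Gamma$ into two pieces of genus at most one, by
the same lemma, contrary to $g\geq3$. So there is no folded segment.

Now suppose that $x,y$ is a binary pair. If neither point is on $\Gamma$, then again $\Gamma$ lies
in a double disc, which is impossible. Assume that $y\in\Gamma$ and $x\notin\Gamma$. Since
$g(y)=0$, at least two directions at $y$ run along $\Gamma$. By (S2) they lead into double discs,
which are distinct because each has only one end at $y$. Both have an end at $x$. But $x$ lies in
an open disc of $X^{\an}\smallsetminus\Gamma$, so only one direction at $x$ leads into a component
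that meets $\Gamma$. This contradiction shows that both points lie on $\Gamma$.

Each component of $\Gamma\smallsetminus\{x,y\}$ is now the intersection of $\Gamma$ with a double
disc having one end at $x$ and one at $y$. Its genus is at most one by Lemma \ref{lem:small}. If
the genus is one, the legs have equal length because the involution exchanges them. So $\Gamma$ is
beaded.

Consequently, if $\Gamma$ is not beaded then $X$ has no binary pair and no folded segment. By
Theorem \ref{thm:criterion} all its skeleta are canonically faithful. As noted in the proof of
Theorem \ref{thm:all}, this implies that $X$ is not hyperelliptic.
\end{proof}

\section{Quartics and maximal curves}\label{sec:examples}

\subsection{Genus three}
A smooth curve of genus three and degree four in $\PP^N$ is embedded by differentials. Theorem
\ref{thm:some} therefore gives the following answer to the question of \cite{HMRT}.

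\begin{corollary}\label{cor:quartics}
A tropical curve of genus three is the faithfully tropicalized minimal skeleton of a smooth quartic
in some $\PP^N$ if and only if it is neither of the following:
\begin{enumerate}
\item two vertices of genus zero joined by four edges;
\item two disjoint connected subgraphs of genus one, joined by two edges of equal length.
\end{enumerate}
\end{corollary}

\begin{proof}
Both kinds of curve are beaded; in (2) take the midpoints of the two edges. Conversely,
\eqref{eq:genus} allows $(m,b)=(4,0)$, $(3,1)$ or $(2,2)$. The first is case (1) and the last is
case (2). If $(m,b)=(3,1)$, the two strands of genus zero form a cycle through $x$ and $y$. The
legs of the third strand join this cycle to a subgraph of genus one, so we are again in case (2).
\end{proof}

Case (2) comprises fifteen combinatorial types, one for each unordered pair of the shapes in
\S\ref{sec:shapes}. The three maximal types use only the first and fourth shapes. They are the
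three families excluded by \cite[Theorem 1.2]{HMRT}.

\subsection{Higher genus}

\begin{corollary}\label{cor:maximal}
Every maximal tropical curve of genus at least six is the faithfully tropicalized minimal skeleton
of a canonical curve.
\end{corollary}

\begin{proof}
A beaded maximal curve has $m\leq3$, so $g\leq5$ by \eqref{eq:genus}.
\end{proof}

The bound is sharp, since three strands of the first shape form a beaded maximal curve of genus
five.

\begin{example}
A tropical curve is realizably hyperelliptic if and only if it has an involution that fixes the
points of positive genus and has a tree as quotient, and each vertex $v$ meets at most $2g(v)+2$
bridges \cite[\S4]{ABBR2}; compare \cite{Cap14}. Consider a chain of $g$ cycles joined by bridges,
in which the two bridges at each inner cycle are attached at opposite points. It is maximal and
realizably hyperelliptic. For $g=3$ it is beaded. For $g\geq4$ it is not, because
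\eqref{eq:genus} would require two points joined by three edge-disjoint paths. So from genus four
on, some canonical curve tropicalizes this chain faithfully. The same happens in genus three for
the non-maximal curve with one vertex and three loops.
\end{example}

\section*{Table of notation}

\begin{center}\small
\begin{tabular}{|c|l|c|}
\hline
Symbol & Description & Reference\\
\hline
$K,\ k,\ \Lambda$ & ground field, residue field, value group & \S1\\
$\D$ & open unit disc & \S\ref{sec:prelim}\\
$C_x,\ g(x)$ & residue curve at a type $2$ point, and its genus & \S\ref{sec:skeleta}\\
$\tilde f_x$ & reduction of a rational function at $x$ & \S\ref{sec:skeleta}\\
$V$ & space of regular differentials on $X$ & \S\ref{sec:trop}\\
$F_\omega$ & the function $-\log|\omega/\omega_0|$ & \S\ref{sec:trop}\\
$\varphi_z,\ d_z$ & reduced canonical map at $z$, and its degree & \S\ref{sec:pairs}\\
$n_U(H)$ & total multiplicity of a hyperplane at the ends of $U$ & \S\ref{sec:pairs}\\
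$\theta_e$ & gluing invariant of an edge & Lemma \ref{lem:general}\\
\hline
\end{tabular}
\end{center}

\end{document}
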